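\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{{\sf k}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
We determine, in every positive characteristic, which indecomposable
Yetter--Drinfeld modules over finite abelian groups have finite dimensional
Nichols algebras. Jordan blocks of size at least three give infinite dimensional
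algebras, with a single exception, of dimension $256$, in characteristic $2$.
Two further exceptional algebras have dimensions $108$ and $729$. For odd $p$ we
also classify all finite dimensional Nichols algebras over cyclic $p$-groups in
characteristic $p$.
\end{abstract}

\title[Jordan blocks and Nichols algebras]
{Jordan blocks and Nichols algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The lifting method of Andruskiewitsch and Schneider \cite{AS} begins the
classification of finite dimensional pointed Hopf algebras with the question of
which Nichols algebras are finite dimensional. Over a finite abelian group in
characteristic $0$ every braiding is diagonal, and Heckenberger \cite{H2} gave
the answer. In characteristic $p$ the group may act with Jordan blocks.
Cibils, Lauve, and Witherspoon \cite{CLW} showed that the Nichols algebra of a
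unipotent block of size two has dimension $p^2$ for odd $p$ and dimension $16$
for $p=2$. They left open whether larger indecomposable modules have finite
dimensional Nichols algebras.

Andruskiewitsch, Angiono, and Heckenberger settled the analogous question for
blocks and Gelfand--Kirillov dimension in characteristic $0$ \cite{AAH1}. For odd
$p$ they completed the case of blocks of size two \cite{AAH2}: the eigenvalue
must be $\pm1$, and the eigenvalue $-1$ gives dimension $4p^2$. Many decomposable
examples are constructed in \cite{AAH2} and, for $p=2$, by Andruskiewitsch, Bagio,
Della Flora, and Fl\^ores \cite{ABDF1} and by Bagio and Orozco Garc\'ia \cite{BO}.
To our knowledge the question for larger blocks has remained open. One obstacle
is that a primitive element with trivial braiding, which forces infinite
dimension in characteristic $0$, may be nilpotent in characteristic $p$.

In this paper we answer the question for all indecomposable Yetter--Drinfeld
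modules over all finite abelian groups, with no restriction on $p$.
In Section~\ref{prelim} we attach to a braiding with eigenvalue $\pm1$ a graded
Lie superalgebra that bounds the Nichols algebra from below.

In Section~\ref{new} we construct three exceptional Nichols algebras
(Theorem~\ref{exceptional}). In characteristic $2$, the unipotent block of size
three gives dimension $256$, and a block of size two whose eigenvalue has order
three gives dimension $108$. In characteristic $3$, two copies of the module of
\cite{CLW} give dimension $729$.

Section~\ref{classification} contains our main result, the complete list of
finite dimensional cases together with their dimensions (Theorem~\ref{main}).
When the eigenvalue is $\pm1$, every case outside the list even has infinite
Gelfand--Kirillov dimension. In Section~\ref{cyclic} we drop indecomposability
and classify all finite dimensional Nichols algebras over cyclic $p$-groups for
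odd $p$, and over $\Z/2\Z$ for $p=2$ (Theorem~\ref{pgroups}).

\section{Nichols algebras and Lie superalgebras}\label{prelim}

Let $\kk$ be an algebraically closed field of characteristic $p>0$ and $G$ an
abelian group. A {\em Yetter--Drinfeld module} is a $G$-graded $\kk G$-module
$V=\bigoplus V_g$ in which each $V_g$ is a submodule. Its braiding is
$c(v\ot w)=g\cdot w\ot v$ for $v\in V_g$. (The right-handed convention of
\cite{CLW} leads to the opposite algebras.) We always take $V$ finite
dimensional. The {\em Nichols algebra} is $\B(V)=T(V)/I$, where $I$ is the kernel
of the quantum symmetrizer. Equivalently, it is the subalgebra generated by $V$
in the quantum shuffle algebra. We write $H_R$ for the Hilbert series of a graded
algebra $R$, compare series coefficientwise, and put $(n)_t=1+t+\cdots+t^{n-1}$.

\begin{defn}
Let $\ep\in\kk$ be a root of unity and $\lambda$ a partition. The braided vector
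space $\V(\ep,\lambda)$ has braiding $c(v\ot w)=gw\ot v$, where $g=\ep(1+N)$ and
$N$ is nilpotent of Jordan type $\lambda$. A block of size $\ell$ is given a basis
$x_1,\ldots,x_\ell$ with $Nx_i=x_{i-1}$, where $x_0=0$. The dual basis is
$f_1,\ldots,f_\ell$.
\end{defn}

If $G$ is finite and $V$ is indecomposable, then $V=V_g$ for some $g$, and $g$ has
only one eigenvalue. So $V$ is some $\V(\ep,\lambda)$. Conversely, each
$\V(\ep,\lambda)$ comes from an indecomposable module over a product of two cyclic
groups: take the quotient of $\kk[X,Y]$ by the monomial ideal of $\lambda$, and
let the generators act by $\ep(1+X)$ and $1+Y$.

We use the following standard facts, valid in any characteristic; see
\cite{AS,HS2}.
\begin{enumerate}
\item[(N1)] If $U\subseteq V$ is a submodule, then $\B(U)\subseteq\B(V)$.
\item[(N2)] For $y\in T^n(V)$, $n\geq1$, the conditions $y\in I$,
$\Delta_{1,n-1}(y)\in V\ot I$, and $\Delta_{n-1,1}(y)\in I\ot V$ are equivalent.
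\item[(N3)] Let $R$ be a connected graded Hopf algebra in Yetter--Drinfeld modules
and $U$ a graded submodule of primitive elements. The graded algebra associated to
the coradical filtration of $R$ contains $\B(U)$. Hence monomials in elements of
$U$ that are linearly independent in $\B(U)$ are linearly independent in $R$.
\item[(N4)] If $c$ is the signed flip of a superspace of dimension $(r|s)$, then
$\B(V)$ is the supersymmetric algebra modulo $p$th powers of even vectors, of
dimension $p^r2^s$.
\item[(N5)] If $\ep$ has order $n\geq3$, then $\V(\ep,(1^k))$ is of Cartan type
with all off-diagonal Cartan entries $2-n$. Its Nichols algebra is finite
dimensional exactly when this matrix is of finite type \cite{H1,HS2,HW}. This
happens for $k=1$, with Hilbert series $(n)_t$, and for $k=2$, $n=3$, with Hilbert
series $(3)_t^2(3)_{t^2}=1+2t+4t^2+4t^3+\cdots$.
\end{enumerate}

Our upper bounds come from specialization. Heckenberger, Meir, and Vendramin
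\cite{HMV} use the same principle in the other direction, to prove that certain
Nichols algebras in characteristic $0$ are infinite dimensional.

\begin{lemma}\label{specialize}
Let $\mathcal O$ be a domain with fraction field $K$, let $\mathcal O\to\kk$ be a
ring homomorphism, and let $g\in GL_n(\mathcal O)$. For the braiding
$c(v\ot w)=gw\ot v$ we have $H_{\B(\kk^n)}\leq H_{\B(K^n)}$.
\end{lemma}

\begin{proof}
In each degree the quantum symmetrizer is a matrix over $\mathcal O$, and its rank
cannot increase under specialization.
\end{proof}

Our lower bounds come from a filtration, as in \cite[\S3.4]{AAH1}. We allow a
slightly more general setting. Let $V=\bigoplus_{a\in\Z}V_a$, let $N$ be a
nilpotent operator preserving each $V_a$, put $u=1+N$, and let
\begin{equation}\label{setting}
 c(v\ot w)=\ep\,u^aw\ot v\quad (v\in V_a),
 \qquad\mbox{where $\ep=1$ or $V=V_1$.}
\end{equation}
This is a Yetter--Drinfeld module over $\Z$, with the generator acting by $\ep u$.
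Let $d$ act on $V_a$ as the scalar $a$. We extend $N$ and $d$ to derivations of
$T(V)$, and $u$ to an automorphism.

Choose a homogeneous Jordan basis, and give its vectors integer {\em weights} so
that $N$ raises weight by one. Let $J$ be the span of the lowest weight components
of the elements of $I$. Then
\[
 R:=T(V)/J
\]
is the graded Hopf algebra associated to the weight filtration of $\B(V)$, and its
braiding on $V$ is $\ep$ times the flip. Thus $H_R=H_{\B(V)}$, and $R$ maps onto
the Nichols algebra of this diagonal braiding. Elements of $T(V)$ that are
homogeneous for the weight and linearly independent in $R$ are also linearly
independent in $\B(V)$.

To find primitive elements of $R$ we use a construction of Kac \cite{K1,K2}. A
{\em local algebra} is a finite dimensional superspace $F\oplus\h\oplus E$, where
$\h$ is an even abelian Lie algebra acting on $E$ and $F$, together with an even
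$\h$-invariant bracket $F\times E\to\h$. (If $p=2$, everything is even.) It is the
part $\m_{-1}\oplus\m_0\oplus\m_1$ of a unique {\em minimal} $\Z$-graded Lie
superalgebra $\m$: the local part generates $\m$ and meets every nonzero graded
ideal. The construction works in any characteristic. Indeed, the actions on
$T(E)\ot U(\h)$ and $T(F)\ot U(\h)$ show that the local algebra embeds in the Lie
superalgebra it presents, and one divides by the largest graded ideal meeting it
trivially. By minimality,
\begin{equation}\label{transitive}
 y\in\m_n,\ n\geq2,\ [F,y]=0\quad\Longrightarrow\quad y=0,
\end{equation}
and similarly in negative degrees.

We call $\m$ {\em infinite} if $\m_n\neq0$ for all $n\geq1$, or equivalently if
$\m_+=\bigoplus_{n\geq1}\m_n$ is infinite dimensional. Let $y$ be a bracket
polynomial of degree $n$ in elements of $E$. Bracketing it successively with $n-1$
elements of $F$ gives an element of $E$, which the Jacobi identity computes from
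the local algebra alone. Together with \eqref{transitive}, this has two
consequences for a bracket-preserving map $\varphi$ from the local algebra to a
Lie superalgebra $P$.
\begin{enumerate}
\item[(L1)] If one of these iterated brackets is nonzero when evaluated in $P$,
then $\m_n\neq0$.
\item[(L2)] Suppose that $P$ is itself a minimal graded Lie superalgebra and that
$\varphi$ embeds $E$ in $P_+$. We then say that $\m$ {\em occurs in} $P$. If $\m$
is infinite, then $P_+$ is not nilpotent, so $P$ is infinite.
\end{enumerate}

\begin{defn}
Let $V$ be as in \eqref{setting} with $\ep=\pm1$. Regard $V$ as even if $\ep=1$
and as odd otherwise. Let $\g(V)$ be the minimal Lie superalgebra with $E=V$ and
$F=V^*$, where $\h$ has as basis two symbols $N,d$, acting on $V$ as above and
dually on $V^*$, and
\[
 [f,v]=f(dv)\,N+f(Nv)\,d .
\]
\end{defn}

This is a classical limit of the Drinfeld double. For a single block of size two,
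the relation of the double to $\mathfrak{sl}_2$, $\mathfrak{osp}(1|2)$, and their
analogue in characteristic $2$ is known; see \cite{AP,ABDF2} and the references
there.

\begin{thm}\label{limit}
If a bracket polynomial in elements of $V$ is nonzero in $\g(V)$, then its
evaluation by supercommutators is a nonzero primitive element of $R$. If $\g(V)$ is
infinite, then
\begin{equation}\label{growth}
 H_{\B(V)}\geq\prod_{n\geq1}(1+t^n),
\end{equation}
so that $\B(V)$ has infinite Gelfand--Kirillov dimension.
\end{thm}

\begin{proof}
Let $f$ be a vector of the dual Jordan basis. By (N2), the two operators sending
$v_1\cdots v_n$, with $v_i\in V_{a_i}$, to
\begin{gather*}
 \sum_k\ep^{k-1}f(v_k)\,v_1\cdots v_{k-1}\,u^{a_k}(v_{k+1}\cdots v_n)
 \qquad\mbox{and}\\
 \sum_k\ep^{k-1}f(u^{a_1+\cdots+a_{k-1}}v_k)\,v_1\cdots v_{k-1}v_{k+1}\cdots v_n
\end{gather*}
preserve $I$. Expand their difference in powers of $N$. The constant term
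vanishes, and the linear term $\delta_f$ sends $v_1\cdots v_n$ to
\[
 \sum_k\ep^{k-1}\bigl(f(dv_k)\,v_1\cdots v_{k-1}N(v_{k+1}\cdots v_n)
 -f(Nv_k)\,d(v_1\cdots v_{k-1})\,v_{k+1}\cdots v_n\bigr).
\]
The remaining terms raise weight by more than $\delta_f$ does. Hence
$\delta_f(J)\subseteq J$.

Let $\partial_f$ be the ordinary superderivation of $T(V)$ extending $f$. For $x$
of degree $n$,
\[
 \delta_f(xy)=\delta_f(x)y+\ep^nx\,\delta_f(y)
 +\partial_{fd}(x)N(y)-\ep^nd(x)\,\partial_{fN}(y).
\]
Each $\partial_f$ kills bracket polynomials of degree at least $2$. Write
$h_v=f(dv)N+f(Nv)d$. For $v,w\in V$ and a bracket polynomial $y$ of degree at least
$2$, we obtain
\[
 \delta_f[v,w]=h_v(w)-\ep\,h_w(v),\qquad
 \delta_f[v,y]=h_v(y)+\ep\,[v,\delta_fy].
\]
These are also the rules that compute $\ad f$ in $\g(V)$. Since $J\cap V=0$,
induction on the degree and \eqref{transitive} show that a bracket polynomial
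with value in $J$ vanishes in $\g(V)$.

As $R$ is a Hopf superalgebra, all bracket polynomials are primitive in $R$. If
$\g(V)$ is infinite, there is therefore a nonzero primitive element in each
positive degree. By (N3) and (N4), ordered products of distinct ones are linearly
independent. This gives \eqref{growth}, whose right side has coefficients that grow
faster than any polynomial.
\end{proof}

One sequence of scalars will appear repeatedly. Given $a,b\in\mathbb F_p$ and a
sign $\sigma$, let
\begin{equation}\label{ck}
 c_0=0,\qquad c_k=b+(k-1)a+\sigma c_{k-1},
\end{equation}
and let $m=m_\sigma(a,b)\geq 0$ be least with $c_{m+1}=0$. If $\sigma=1$, then
$c_k=kb+\binom k2a$. If $\sigma=-1$, then $c_{2j}=ja$ and $c_{2j+1}=b+ja$. So for
$ab\neq0$,
\begin{equation}\label{string}
\begin{array}{ll}
 m\equiv-2b/a,\quad 0<m<p, &\mbox{if $\sigma=1$ and $p$ is odd},\\[.5ex]
 m=2j,\quad j\equiv-b/a,\quad 0<j<p,\quad &\mbox{if $\sigma=-1$ or $p=2$}.
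\end{array}
\end{equation}

\section{New Nichols algebras in characteristics 2 and 3}\label{new}

From now on, $\omega$ denotes a primitive cube root of unity.

\begin{thm}\label{exceptional}
\begin{enumerate}
\item[(a)] If $p=2$, then $\B(\V(1,(3)))$ has dimension $256$ and Hilbert series
$(2)_t^3(2)_{t^2}^4(2)_{t^3}$. A basis is given by the ordered monomials, with
exponents less than $2$, in
\[
 x_1,\ \ x_2,\ \ x_3,\ \ x_2^2,\ \ x_3^2,\ \ [x_1,x_2],\ \ [x_2,x_3],\ \
 [x_2,[x_2,x_3]].
\]
\item[(b)] If $p=2$, then $\B(\V(\omega,(2)))$ has dimension $108$ and Hilbert
series $(3)_t^2(3)_{t^2}(2)_{t^3}^2$.
\item[(c)] If $p=3$, then $\B(\V(1,(2,2)))$ has dimension $729$ and Hilbert series
$(3)_t^4(3)_{t^2}^2$. Writing $x_1',x_2'$ for the basis of the second block, a basis
is given by the ordered monomials, with exponents less than $3$, in
\[
 x_1,\ \ x_2,\ \ x_1',\ \ x_2',\ \ [x_2,x_1'],\ \ [x_2,x_2'].
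\]
\end{enumerate}
\end{thm}

The brackets here are ordinary commutators. The proof has two parts:
\begin{enumerate}
\item[(i)] each braiding lifts to a diagonal braiding in characteristic $0$, which
makes the stated series an upper bound;
\item[(ii)] the algebra $R$ has enough primitive elements to attain this bound.
\end{enumerate}

\begin{proof}[Proof of (i)]
We apply Lemma~\ref{specialize}. In case (a), let $g$ be the companion matrix of
$(X+1)(X^2+1)$ over $\Z$. In case (b), take that of $X^2-\omega^2$ over
$\Z[\omega]$. In case (c), take two copies of that of $X^2+X+1$ over $\Z$. These
polynomials reduce to $(X-1)^3$, $(X-\omega)^2$, and $(X-1)^2$, so $g$ reduces to a
matrix of the required Jordan type.

Over $\mathbb C$ the matrix $g$ is diagonalizable, with eigenvalues $q_j$, say. The
braiding is diagonal, with $q_{jj}=q_j$ and $q_{jk}q_{kj}=q_jq_k$. When such a
braiding has a finite root system, its Hilbert series is
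$\prod_\alpha(\operatorname{ord}q_\alpha)_{t^{|\alpha|}}$, provided no $q_\alpha$
is $1$. Here $\alpha=\sum n_j\alpha_j$ runs over the positive roots,
$|\alpha|=\sum n_j$, and $q_\alpha=(\prod q_j^{n_j})^{|\alpha|}$. Our three
braidings appear in Heckenberger's classification \cite{H2}; see \cite{AA} for
their roots.

In case (a) the eigenvalues are $(i,-1,-i)$. The Dynkin diagram is a chain with
vertices $q,-1,q^{-1}$ and edges $q^{-1},q$, where $q=i$. It is of super type $A$,
with positive roots
\[
 \alpha_1,\ \ \alpha_2,\ \ \alpha_3,\ \ \alpha_1+\alpha_2,\ \ \alpha_2+\alpha_3,\ \
 \alpha_1+\alpha_2+\alpha_3 .
\]
The orders of the $q_\alpha$ are $4,2,4,2,2,2$.

In case (b) the eigenvalues are $(\omega,-\omega)$. The diagram has vertices
$\omega,q$ and edge $q^{-1}$, where $q=-\omega$. Its positive roots are
$\alpha_1$, $\alpha_2$, $\alpha_1+\alpha_2$, $2\alpha_1+\alpha_2$, with orders
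$3,6,3,2$.

In case (c) the eigenvalues are $(\omega,\omega,\omega^2,\omega^2)$. This is Cartan
type $A_2\times A_2$, and all six orders are $3$.

Since $(4)_t=(2)_t(2)_{t^2}$ and $(6)_t=(3)_t(2)_{t^3}$, we get the three stated
series.
\end{proof}

\begin{proof}[Proof of (ii)]
In case (a) we have $(1+c)(x_ix_j)=x_ix_j+x_jx_i+x_{j-1}x_i$. The kernel of this map
is spanned by $x_1^2$ and $x_1x_3+x_3x_1+x_2^2+x_2x_1$. So $J_2$ is spanned by
$x_1^2$ and $[x_1,x_3]+x_2^2$, and the four listed elements of degree $2$ are
linearly independent in $R$. They are primitive because $p=2$. In $\g(V)$ we have
$(\ad f_1)^2[x_2,[x_2,x_3]]=3x_3\neq0$, so the element of degree $3$ is nonzero in
$R$ by Theorem~\ref{limit}. By (N3) and (N4), the $2^8$ monomials are linearly
independent.

In case (c) we have $[f_1,[x_2,x_i']]=x_i'$ in $\g(V)$. So the six listed elements
are linearly independent and primitive in $R$, and we conclude in the same way.

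In case (b), the surjection $R\to\B(\V(\omega,(1,1)))$ is bijective in degrees at
most $2$ by (N5). In particular $I_2=0$, so $I_3$ is the kernel of $\Delta_{1,2}$.
As $u^2=1$, this map is
$v_1v_2v_3\mapsto v_1v_2v_3+\omega(uv_2)v_1v_3+\omega^2v_3v_1v_2$. Writing
$x_{ijk}$ for $x_ix_jx_k$, we find
\begin{align*}
 x_{222}&\mapsto\omega x_{122},\\
 x_{112}&\mapsto\omega^2x_{112}+\omega^2x_{211},\\
 x_{211}&\mapsto x_{121}+x_{211},\\
 x_{121}&\mapsto\omega x_{111}+x_{121}+\omega x_{211}+\omega^2x_{112},\\
 x_{122}&\mapsto x_{212}+x_{122}+\omega x_{112},\\
 x_{221}&\mapsto\omega^2x_{221}+\omega^2x_{122}+\omega x_{121}.
\end{align*}
The first word of each image appears in no earlier image, so $\dim R_3\geq6$. By
(N5), the kernel of the surjection contains a plane $W$ in degree $3$. Its elements
are primitive, since the kernel vanishes in lower degrees. As $\omega^3=1$, the
braiding of $R$ between $W$ and $V\oplus W$ is the flip. Now (N3) gives
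$H_R\geq(3)_t^2(3)_{t^2}\cdot(2)_{t^3}^2$.
\end{proof}

Theorem~\ref{exceptional} is proved. Passing to Radford biproducts, we obtain new
Hopf algebras.

\begin{cor}
Let $G=\langle g\rangle$ have order $n$. In characteristic $2$, the algebras in
{\rm(a)} and {\rm(b)} give pointed Hopf algebras $\B(V)\#\kk G$ of dimension $256n$
if $4\mid n$, and of dimension $108n$ if $6\mid n$. In characteristic $3$, the
algebra in {\rm(c)} gives one of dimension $729n$ if $3\mid n$. In each case
$gvg^{-1}=\ep(v+Nv)$ and $\Delta(v)=v\ot1+g\ot v$ for $v\in V$.
\end{cor}

Next we add summands of dimension one. We use the splitting technique, as is done
in \cite{AAH2,ABDF1,BO}. Those papers study sums of one block of size two and
points, and we claim no novelty for the first two formulas below.

\begin{thm}\label{points}
Let $V=U\oplus W$ be as in \eqref{setting}, with $\ep=\pm1$, $N^2U=0$, and $NW=0$.
If $\B(U)$ is finite dimensional, then so is $\B(V)$. Moreover, for $k\geq0$,
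\begin{align*}
 \dim\B(\V(1,(2,1^k)))&=p^{2+(p-1)k}&&\mbox{for odd $p$},\\
 \dim\B(\V(-1,(2,1^k)))&=4p^2\,(2^pp^{\,p-1})^k&&\mbox{for all $p$},\\
 \dim\B(\V(1,(2,2,1^k)))&=3^{6+7k}&&\mbox{for $p=3$}.
\end{align*}
\end{thm}

\begin{proof}
Let $L=\ad_c\B(U)(W)$. By \cite[Prop.~8.6]{HS1}, we have
$\B(V)\cong\B(L)\#\B(U)$. Here $L$ is a Yetter--Drinfeld module over
$\B(U)\#\kk\Z$ with the adjoint action and the coaction $(\pi\ot\mathrm{id})\Delta$,
where $\pi$ is the projection that kills $W$. If $\B(U)$ is finite dimensional,
then so is $L$.

We work in the quantum shuffle algebra, with product $\star$; juxtaposition will
mean concatenation. Let $S=\ker N$. The words in $S$ span a supercommutative Hopf
subalgebra $T(S)$. Let $x\in U$ be homogeneous, and let $y=s_1\cdots s_n$ with
$s_i\in S\cap V_{a_i}$. Since $u^ax=x+aNx$, the element
$\ad_c(x)(y)=x\star y-\ep^ny\star x$ equals
\begin{equation}\label{insert}
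 -\sum_{j=0}^{n-1}\ep^j\,(a_{j+1}+\cdots+a_n)\;
 s_1\cdots s_j\,(Nx)\,s_{j+1}\cdots s_n .
\end{equation}
Hence $L\subseteq T(S)$. The adjoint action of $T(S)$ on itself is trivial, $\pi$
preserves $T(S)$, and the generator of $\Z$ acts on $T^n(S)$ by $\ep^n$. So the
braiding of $L$ is the signed flip, and (N4) proves the first assertion.

For the formulas, we compute the contribution to $L$ of each basis vector $z$ of
$W$. If $U$ is one block, then \eqref{insert} gives $\ad_c(x_1)=0$ and
$\ad_c(x_2)(x_1^{j-1}z)=-c_j\,x_1^jz$, with $c_j$ as in \eqref{ck} for $a=b=1$ and
$\sigma=\ep$. So $z$ contributes the words $x_1^jz$ with $0\leq j\leq m_\ep(1,1)$.
For odd $p$, by \eqref{string}, these are $p-1$ even vectors if $\ep=1$, and $p-1$
even and $p$ odd vectors if $\ep=-1$. For $p=2$ they are three even vectors. The
dimensions $p^2$, $4p^2$, and $16$ of $\B(U)$ are those of \cite{CLW} and
\cite[\S3.2]{AAH2}.

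For the last formula put $w=x_1x_1'-x_1'x_1$. Let $s,s'\in\{x_1,x_1'\}$, and let
$E_s=-\ad_c(x)$, where $Nx=s$. In characteristic $3$, formula \eqref{insert} gives
\begin{gather*}
 E_s(z)=sz,\qquad E_s(s'z)=(s's-ss')z,\qquad E_s(wz)=-swz,\\
 E_s(s'wz)=(ss'-s's)wz,\qquad E_s(wwz)=0 .
\end{gather*}
So $z$ contributes the seven even vectors $z$, $x_1z$, $x_1'z$, $wz$, $x_1wz$,
$x_1'wz$, $wwz$. Theorem~\ref{exceptional}(c) completes the count.
\end{proof}

\section{Indecomposable modules over abelian groups}\label{classification}

We now show that there are no further examples.

\begin{thm}\label{main}
Let $V=\V(\ep,\lambda)$; for instance, $V$ may be any indecomposable
Yetter--Drinfeld module over a finite abelian group. Then $\B(V)$ is finite
dimensional if and only if $(\ep,\lambda,p)$ appears in the following table, where
$k\geq0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
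 \ep&\lambda&p&\dim\B(V)\\ \hline
 1&(1^k)&\mbox{\rm any}&p^k\\
 -1&(1^k)&\mbox{\rm odd}&2^k\\
 \mbox{\rm order }n\geq3&(1)&p\nmid n&n\\
 \mbox{\rm order }3&(1,1)&p\neq3&27\\ \hline
 1&(2,1^k)&\mbox{\rm odd}&p^{2+(p-1)k}\\
 -1&(2,1^k)&\mbox{\rm any}&4p^2\,(2^pp^{\,p-1})^k\\ \hline
 1&(2,2,1^k)&3&3^{6+7k}\\
 1&(3)&2&256\\
 \mbox{\rm order }3&(2)&2&108
\end{array}
\]
If $\ep=\pm1$ and $(\ep,\lambda,p)$ is not in the table, then \eqref{growth} holds,
and $\B(V)$ has infinite Gelfand--Kirillov dimension.
\end{thm}

The dimensions in the table are given by (N4), (N5), and Section~\ref{new}. We
exclude all other cases in four parts:
\begin{enumerate}
\item[(i)] if $\ep=\pm1$ and $\lambda$ has two parts larger than $1$ (three such
parts, when $p=3$ and $\ep=1$), then $\g(V)$ is infinite;
\item[(ii)] if $\ep=\pm1$ and $p$ is odd, then $\g(\V(\ep,(3)))$ is infinite;
\item[(iii)] if $p=2$, then \eqref{growth} holds for $\V(1,(4))$ and $\V(1,(3,1))$;
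\item[(iv)] if $\ep\neq\pm1$, then only the listed cases are finite dimensional.
\end{enumerate}
When $\ep=\pm1$, every $V$ missing from the table has a submodule covered by (i),
(ii), or (iii). By (N1) and Theorem~\ref{limit}, the four parts therefore suffice.

Parts (i) and (ii) rest on a lemma about contragredient Lie superalgebras. For
$a_1,\ldots,a_r\in\mathbb F_p$, let $\cc(a_1,\ldots,a_r)$ be the minimal Lie
superalgebra with $\h=\kk d$, bases $e_i$ of $E$ and $\bar e_i$ of $F$, and
\[
 [d,e_i]=a_ie_i,\qquad [d,\bar e_i]=-a_i\bar e_i,\qquad
 [\bar e_j,e_i]=\delta_{ij}d .
\]
Each pair $e_i,\bar e_i$ is given a parity. The proof uses reflections of the
generators, a technique familiar from \cite{WK} and \cite{H1}.

\begin{lemma}\label{rankone}
The algebra $\cc(a,b)$ is infinite, except possibly when $a=b=0$, or when $p=3$,
$a=b$, and both generators are even. If $p=3$ and $a\neq0$, then $\cc(a,a,a)$ with
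even generators is infinite.
\end{lemma}

\begin{proof}
Suppose first that $ab\neq0$. The algebra $\cc=\cc(a,b)$ is $\Z^2$-graded, its
component of degree zero is $\kk d$, and each nonzero graded ideal contains $d$.
Call $(e,\bar e,e',\bar e')$ a {\em frame} if these elements generate $\cc$, have
degrees $\alpha,-\alpha,\beta,-\beta$ for a basis $\alpha,\beta$ of $\Z^2$, and
satisfy
\[
 [\bar e,e']=[\bar e',e]=0,\qquad [\bar e,e],\ [\bar e',e']\in\kk^\times d .
\]
A homogeneous element $y$ of the subalgebra generated by $e,e'$ vanishes if it is
killed by $\ad\bar e$ and $\ad\bar e'$. Indeed, $y$ and its iterated brackets with
$e,e'$ then span a graded ideal not containing $d$. This {\em vanishing criterion}
does not use that $[\bar e',e']\neq0$. It shows in particular that $[e,[e,e]]=0$.

Take a frame in which $e,e'$ have $d$-eigenvalues $a,b$, scaled so that
$[\bar e,e]=d$. Let $\sigma$ be the parity sign of $e$, and put
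\[
 m=m_\sigma(a,b),\qquad y_k=(\ad e)^ke',\qquad \bar y_k=(\ad\bar e)^k\bar e' .
\]
Then $[\bar e,y_k]=c_ky_{k-1}$, with $c_k$ as in \eqref{ck}. So $y_m\neq0$ and
$[\bar e,y_{m+1}]=0$. Also $[\bar e',y_{m+1}]$ is a multiple of $(\ad e)^me$. This
is zero because $m\geq1$, and $m\geq2$ when $e$ is odd. Hence $y_{m+1}=0$, and
likewise $\bar y_{m+1}=0$.

It follows that $(\bar e,e,y_m,\bar y_m)$ is again a frame. These elements generate
$\cc$ because $c_1\cdots c_m\neq0$, and $[\bar y_m,y_m]\neq0$ because otherwise the
vanishing criterion would give $y_m=0$. The new frame has degrees
$(-\alpha,\beta+m\alpha)$. By \eqref{string} it has eigenvalues $(-a,-b)$ and the
same parities as the old one. In the same way we may reflect in $e'$ and obtain
degrees $(\alpha+m'\beta,-\beta)$, where $m'=m_{\sigma'}(b,a)$ and $\sigma'$ is the
parity sign of $e'$. Neither reflection changes $m$ or $m'$, so they may be
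repeated.

If $mm'\geq4$, the product of the two reflections has infinite order, and $\cc$ is
infinite. For $p=2$ we have $m=m'=2$. For odd $p$ we have $mm'\equiv4\pmod p$, so
$mm'<4$ forces $p=3$ and $m=m'=1$. By \eqref{string}, this means that $a=b$ and
both generators are even.

Next consider $\cc(a,a,a)$ with $p=3$ and even generators. We have
$[[\bar e_2,\bar e_3],[e_2,e_3]]=-2a\,d\neq0$. So $\cc(a,2a)$ occurs in it, with
generators $e_1$ and $[e_2,e_3]$, and (L2) applies.

Finally let $a=0\neq b$, and define $m,y_k,\bar y_k$ as before from the standard
generators. Now $m=p-1$ if $e$ is even, and $m=1$ if $e$ is odd. Since $[d,e]=0$, we
have $[\bar e',y_k]=0$ for $k\geq1$. Expand $\ad\bar y_j$ as a combination of the
operators $(\ad\bar e)^{j-i}(\ad\bar e')(\ad\bar e)^i$. Only the term $i=k$ can be
nonzero on $y_k$, and it gives a multiple of $(\ad\bar e)^{j-k}d$. Hence
\[
 [\bar y_j,y_k]=\pm\,\delta_{jk}\,c_1\cdots c_k\,d\qquad(0\leq j,k\leq m).
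\]
So $\cc(b,\ldots,b)$ occurs in $\cc(0,b)$, with generators $y_0,\ldots,y_m$. The
first case applies to $y_0,y_1$, unless $p=3$ and both are even. In that event $e$
is even and $m=2$, so the second case applies.
\end{proof}

\begin{proof}[Proof of (i)]
From each block of size at least $2$ take the pair $x_2,f_1$. We have $[f_1,x_2]=d$
within a block, and the corresponding brackets between different blocks vanish. So
$\cc(1,\ldots,1)$ occurs in $\g(V)$, with one generator for each such block. Apply
Lemma~\ref{rankone} and (L2).
\end{proof}

\begin{proof}[Proof of (ii)]
Write $D_j=\ad f_j$. The local algebra is determined by
\begin{equation}\label{local3}
 [d,x_i]=x_i,\qquad [N,x_i]=x_{i-1},\qquad D_jx_i=\delta_{ij}N+\delta_{j,i-1}d,
\end{equation}
together with $[d,N]=0$, $[d,f_j]=-f_j$, and $[N,f_j]=-f_{j+1}$, where $f_4=0$. In
most characteristics we can find a second pair to go with $x_3,f_2$, and apply
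Lemma~\ref{rankone}.

\smallskip
{\em The case $\ep=1$, $p\neq5$.}
Let $x=[x_3,x_2]$ and $y=[x_3,x_1]=[N,x]$. Then
\[
 D_1x=-x_3,\qquad D_2x=0,\qquad D_1y=-x_2,\qquad D_2y=x_1,
\]
and therefore
\[
 D_1[x_2,x]=3x,\quad D_2[x_2,x]=y,\quad D_1[x_3,y]=-x,\quad D_2[x_3,y]=3y .
\]
So $e'=3[x_2,x]-[x_3,y]$ satisfies $D_2e'=0$ and $D_1e'=10x$. Let
$\psi=[f_1,[f_1,f_2]]$, so that $\ad\psi=D_1^2D_2-2D_1D_2D_1+D_2D_1^2$. We get
\[
 [\psi,x_3]=D_1^2d=0,\qquad [\psi,e']=-10\,d .
\]
Thus $\cc(1,3)$ occurs in $\g(V)$, with even generators $x_3$ and $e'$. It is
infinite by Lemma~\ref{rankone}; for $p=3$ it is $\cc(1,0)$.

\smallskip
{\em The case $\ep=-1$, $p\geq5$.}
Now the $D_j$ are odd derivations. Let $x=\frac12[x_2,x_2]$. The operators
$D_1,D_2,D_3$ send both $x$ and $[x_1,x_3]$ to $x_2,x_1,0$, respectively, and they
kill $[x_1,x_1]$. By \eqref{transitive}, $[x_1,x_3]=x$ and $[x_1,x_1]=0$. Hence
also $[x_1,x]=\frac12[[x_1,x_1],x_3]=0$. Put $y=[x,x_3]$ and $e'=[x,y]$. Then
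\[
 D_2y=[x_1,x_3]+[x,d]=-x,\qquad D_2e'=[x_1,y]-[x,x]=[x,[x_1,x_3]]=0 .
\]
Let $\phi=\frac12[f_1,f_1]$ and $A=\ad\phi=D_1^2$. We have $Ax_3=0$ and $Ax=d$, so
$Ay=x_3$ and $Ae'=4y$. Let $\psi=[\phi,[\phi,f_2]]$, so that
$\ad\psi=A^2D_2-2AD_2A+D_2A^2$. We get
\[
 [\psi,x_3]=A^2d=0,\qquad [\psi,e']=8d+4d=12\,d .
\]
Thus $\cc(1,5)$ occurs in $\g(V)$, with odd generators $x_3$ and $e'$, and it is
infinite by Lemma~\ref{rankone}.

\smallskip
In the two remaining cases we use (L1) instead. Let $P_p$ be the Poisson algebra
$\kk[X,Y]/(X^p,Y^p-1)$ with
\[
 \{X^iY^j,X^kY^l\}=(jk-il)\,X^{i+k-1}Y^{j+l-1}.
\]

{\em The case $\ep=1$, $p=5$.}
By direct substitution, the following elements of $P_5$ satisfy \eqref{local3} and
the relations after it:
\[
\begin{array}{llll}
 d=XY,&x_1=4X^4Y^3,&x_2=3X^2Y,&x_3=Y^4,\\[.5ex]
 N=X^3Y^3,&f_1=Y,&f_2=3X^2Y^3,&f_3=4X^4 .
\end{array}
\]
Write $M\overset{i}{\to}M'$ if $\{x_i,M\}$ is a nonzero multiple of $M'$ and
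$\{f_{i-1},M'\}$ is a nonzero multiple of $M$. The bracket formula gives the cycle
\begin{gather*}
 Y^4\overset{2}{\to}XY^4\overset{3}{\to}Y^2\overset{2}{\to}XY^2
 \overset{2}{\to}X^2Y^2\overset{3}{\to}X\\
 \overset{3}{\to}Y^3\overset{2}{\to}XY^3\overset{3}{\to}Y\overset{2}{\to}XY
 \overset{3}{\to}Y^4 .
\end{gather*}
Starting at $x_3$ and going around $k$ times produces a bracket polynomial of degree
$10k+1$ in $x_2,x_3$. Going back, by $10k$ brackets with $f_1$ and $f_2$, returns a
nonzero multiple of $x_3$. By (L1), $\g(V)_{10k+1}\neq0$ for all $k$.

\smallskip
{\em The case $\ep=-1$, $p=3$.}
We use the Poisson superalgebra $P_3\ot\Lambda(\theta,\eta)$, where
$\{\theta,\theta\}=-1$, $\{\eta,\eta\}=1$, and $\{\theta,\eta\}=0$. Explicitly,
$\{M\mu,M'\mu'\}=\{M,M'\}\mu\mu'+MM'\{\mu,\mu'\}$ for $M,M'\in P_3$ and
$\mu,\mu'\in\Lambda(\theta,\eta)$, with $\{\theta\eta,\theta\}=\eta$ and
$\{\theta\eta,\eta\}=\theta$. The local relations hold for
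\[
\begin{array}{llll}
 d=-XY,&x_1=X^2\eta,&x_2=XY^2\theta,&x_3=Y\eta,\\[.5ex]
 N=XY\theta\eta,&f_1=Y^2\theta,&f_2=-X\eta,&f_3=X^2Y\theta .
\end{array}
\]
This time there is a cycle of length twelve:
\begin{gather*}
 Y\eta\overset{2}{\to}Y^2\theta\eta\overset{2}{\to}XY\eta\overset{3}{\to}XY^2
 \overset{3}{\to}Y^2\eta\overset{2}{\to}\theta\eta\overset{3}{\to}Y\theta\\
 \overset{2}{\to}X\overset{3}{\to}\eta\overset{3}{\to}Y\overset{2}{\to}Y^2\theta
 \overset{2}{\to}XY\overset{3}{\to}Y\eta .
\end{gather*}
As before, $\g(V)_{12k+1}\neq0$ for all $k$.
\end{proof}

\begin{proof}[Proof of (iii)]
Over $\kk[s]$, define $N$ on a basis $v_1,\ldots,v_4$ by $Nv_4=v_3$, $Nv_2=v_1$,
$Nv_1=0$, and either $Nv_3=sv_2$ or $Nv_3=sv_1$. Over $\kk(s)$ its Jordan type is
$(4)$ or $(3,1)$, respectively. At $s=0$ its type is $(2,2)$. Apply
Lemma~\ref{specialize} to $g=1+N$, and then use (i) and Theorem~\ref{limit}.
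\end{proof}

\begin{proof}[Proof of (iv)]
Since $R$ maps onto $\B(\V(\ep,(1^{\dim V})))$, fact (N5) leaves only $\dim V=1$,
or $\dim V=2$ with $\ep$ of order $3$. It remains to exclude $\V(\omega,(2))$ for
$p\geq5$. This case is treated in \cite[\S3.4]{AAH2}; we include a short proof.

An element of $I_n$ is primitive modulo the ideal generated by the $I_k$ with
$k<n$. Modulo that ideal it is therefore fixed by the square of the antipode. On
$T^n(V)$ this square is the full twist, which is the diagonal action of $g^{n-1}$.

By (N5) we have $I_2=0$. So $I_3$ is fixed by $g^2=u^2$, and hence by $u$, which has
order $p$. Taking lowest weight components gives $NJ_3=0$. Again by (N5), the cubic
relations of $\B(\V(\omega,(1,1)))$ form a space of dimension four. It contains all
cubes, so it has basis $s_0,\ldots,s_3$, where $s_k$ is the sum of the words with $k$
letters $x_1$. This space contains $J_3$, and $Ns_k=(k+1)s_{k+1}$ for $k<3$. We
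conclude that $J_3=I_3=\kk x_1^3$.

Similarly, modulo the ideal $\langle x_1^3\rangle$, the space $I_4$ is fixed by
$g^3=u^3$, and hence by $u$. So $NJ_4\subseteq\langle x_1^3\rangle$. Let
$y=x_1x_2^3-x_2^3x_1$. The word $x_1^2x_2^2$ has coefficient $1$ in $Ny$, so
$y\notin J$. In $R$, the element $x_2^3$ is primitive and braids trivially with
$x_1$, so $y$ is primitive. The braiding of $R$ on $V\oplus\kk y$ is $\omega$ times
the flip. By (N3) and (N5), $R$ is infinite dimensional.
\end{proof}

Theorem~\ref{main} is proved. For a single Jordan block it answers the question
raised at the end of \cite[\S3]{CLW}.

\begin{cor}
Let $G=\langle g\rangle$ be a finite cyclic group, and let $V=V_g$ be an
indecomposable module of dimension $\ell\geq2$ on which $g$ has eigenvalue $\ep$. If
$p$ is odd, then $\B(V)$ is finite dimensional if and only if $\ell=2$ and
$\ep=\pm1$. If $p=2$, then $\B(V)$ is finite dimensional if and only if either
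$\ell=2$ and $\ep^3=1$, or $\ell=3$ and $\ep=1$.
\end{cor}

\section{Cyclic $p$-groups}\label{cyclic}

Let $G=\langle g\rangle$ be a cyclic $p$-group. Every Yetter--Drinfeld module $V$
over $\kk G$ is a direct sum of modules $M(a,\ell)$, where $M(a,\ell)$ is the
unipotent Jordan block of size $\ell$ placed in degree $g^a$. So $V$ has the form
\eqref{setting} with $\ep=1$. Restricting to the subgroup generated by the degrees
that occur in $V$ does not change $\B(V)$. There is thus no loss in assuming that
these degrees generate $G$.

\begin{thm}\label{pgroups}
Assume that $p$ is odd or that $|G|=2$, and that the degrees occurring in $V$
generate $G$. Let $M(a_1,2),\ldots,M(a_r,2)$ be the summands of $V$ of dimension two.
Then $\B(V)$ is finite dimensional if and only if $V$ has no indecomposable summand
of larger dimension and one of the following holds:
\begin{enumerate}
\item[(a)] $p$ divides every $a_i$ (this includes $r=0$);
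\item[(b)] $r=1$;
\item[(c)] $p=3$, $r=2$, and $a_1\equiv a_2\pmod 3$.
\end{enumerate}
In all other cases $\B(V)$ has infinite Gelfand--Kirillov dimension.
\end{thm}

\begin{proof}
Suppose first that $N^2=0$, so that the braiding depends on the degrees only modulo
$p$. Let $U$ be the sum of the $M(a_i,2)$. If (a), (b), or (c) holds, then either the
braiding of $U$ is the flip, or $U$ is $\V(1,(2))$, or $p=3$ and $U$ is
$\V(1,(2,2))$. So $\B(U)$ is finite dimensional, and so is $\B(V)$ by
Theorem~\ref{points}. On the other hand, $\cc(a_1,\ldots,a_r)$ occurs in $\g(V)$, as
in the proof of part (i) above. If none of (a), (b), (c) holds, then
Lemma~\ref{rankone} applies to two or three of its generators, and $\g(V)$ is
infinite.

Now suppose that $V$ has a submodule $M=M(a,3)$, so that $p$ is odd. If $p\nmid a$,
then $M$ is $\V(1,(3))$, and Theorem~\ref{main} applies. So let $p\mid a$. Some
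degree occurring in $V$ generates $G$, and we may take it to be $g$. Choose a
nonzero fixed vector $z\in V_g$. By part (ii) above and Theorem~\ref{limit}, it
suffices to show that $\g(\V(1,(3)))$ occurs in $\g(M\oplus\kk z)$.

Let $\zeta$ be dual to $z$. For $v\in M$ and $f\in M^*$ we have
\[
 [d,v]=0,\qquad [f,v]=f(Nv)\,d,\qquad [\zeta,z]=N,\qquad [f,z]=[\zeta,v]=0 .
\]
By \eqref{transitive} and its analogue in negative degrees, the brackets $[M,M]$,
$[x_1,z]$, $[M^*,M^*]$, and $[f_3,\zeta]$ all vanish. Put
\begin{align*}
 y_1&=[x_2,[x_2,z]],& y_2&=[x_2,[x_3,z]],& y_3&=\tfrac12[x_3,[x_3,z]],\\
 \psi_1&=\tfrac12[f_1,[f_1,\zeta]],& \psi_2&=[f_1,[f_2,\zeta]],&
 \psi_3&=[f_2,[f_2,\zeta]].
\end{align*}
Then $d$ and $N$ act on the $y_i$ and $\psi_j$ as they do on the $x_i$ and $f_j$ in
\eqref{local3}.

It remains to compute $[\psi_j,y_i]$. Let $y=[v,[w,z]]$ with $v,w\in M$, and let
$f,f'\in M^*$. We have $[\zeta,y]=0$, $[\zeta,[v,z]]=-Nv$, and
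\[
 [f,y]=f(Nv)[w,z]+f(Nw)[v,z].
\]
Hence $[f',[f,y]]=\rho(y)z$, where $\rho(y)=f(Nv)f'(Nw)+f(Nw)f'(Nv)$, and
\begin{align*}
 [[f,[f',\zeta]],y]
 &=[\zeta,[f',[f,y]]]-[f,[\zeta,[f',y]]]-[f',[\zeta,[f,y]]]\\
 &=\rho(y)\,N+\rho([N,y])\,d .
\end{align*}
This gives $[\psi_j,y_i]=\delta_{ij}N+\delta_{j,i-1}d$, as required.
\end{proof}

\begin{remark}
The statement of Theorem~\ref{pgroups} fails for $\Z/4\Z$. The module $M(1,3)$ has a
Nichols algebra of dimension $2^8$ by Theorem~\ref{exceptional}(a), and
$M(0,3)\oplus M(1,1)$ has one of dimension $2^9$ by \cite[\S2]{BO}.
\end{remark}

We have not classified the decomposable modules over larger cyclic $2$-groups. We
have also not determined defining relations for the three algebras of
Theorem~\ref{exceptional}, nor the liftings of their Radford biproducts.

\begin{thebibliography}{ABDF2}

\bibitem[AA]{AA} N.~Andruskiewitsch and I.~Angiono,
\emph{On finite dimensional Nichols algebras of diagonal type},
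Bull. Math. Sci. \textbf{7} (2017), 353--573.

\bibitem[AAH1]{AAH1} N.~Andruskiewitsch, I.~Angiono, and I.~Heckenberger,
\emph{On finite GK-dimensional Nichols algebras over abelian groups},
Mem. Amer. Math. Soc. \textbf{271} (2021), no.~1329.

\bibitem[AAH2]{AAH2} N.~Andruskiewitsch, I.~Angiono, and I.~Heckenberger,
\emph{Examples of finite-dimensional pointed Hopf algebras in positive
characteristic}, arXiv:1905.03074.

\bibitem[ABDF1]{ABDF1} N.~Andruskiewitsch, D.~Bagio, S.~Della Flora, and D.~Fl\^ores,
\emph{Examples of finite-dimensional pointed Hopf algebras in characteristic $2$},
arXiv:2005.08043.

\bibitem[ABDF2]{ABDF2} N.~Andruskiewitsch, D.~Bagio, S.~Della Flora, and D.~Fl\^ores,
\emph{On the Drinfeld double of the restricted Jordan plane in characteristic $2$},
arXiv:2303.02228.

\bibitem[AP]{AP} N.~Andruskiewitsch and H.~Pe\~na Pollastri,
\emph{On the restricted Jordan plane in odd characteristic},
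J. Algebra Appl. \textbf{20} (2021), 2140012.

\bibitem[AS]{AS} N.~Andruskiewitsch and H.-J.~Schneider,
\emph{Pointed Hopf algebras}, New directions in Hopf algebras,
Math. Sci. Res. Inst. Publ. \textbf{43}, Cambridge Univ. Press, 2002, 1--68.

\bibitem[BO]{BO} D.~Bagio and L.~N.~Orozco Garc\'ia,
\emph{Pointed Hopf algebras from pale braidings in characteristic $2$},
arXiv:2611.11672.

\bibitem[CLW]{CLW} C.~Cibils, A.~Lauve, and S.~Witherspoon,
\emph{Hopf quivers and Nichols algebras in positive characteristic},
Proc. Amer. Math. Soc. \textbf{137} (2009), 4029--4041.

\bibitem[H1]{H1} I.~Heckenberger,
\emph{The Weyl groupoid of a Nichols algebra of diagonal type},
Invent. Math. \textbf{164} (2006), 175--188.

\bibitem[H2]{H2} I.~Heckenberger,
\emph{Classification of arithmetic root systems},
Adv. Math. \textbf{220} (2009), 59--124.

\bibitem[HMV]{HMV} I.~Heckenberger, E.~Meir, and L.~Vendramin,
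\emph{Finite-dimensional Nichols algebras of simple Yetter--Drinfeld modules (over
groups) of prime dimension}, arXiv:2306.02989.

\bibitem[HS1]{HS1} I.~Heckenberger and H.-J.~Schneider,
\emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras},
Adv. Math. \textbf{244} (2013), 354--394.

\bibitem[HS2]{HS2} I.~Heckenberger and H.-J.~Schneider,
\emph{Hopf algebras and root systems},
Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc., 2020.

\bibitem[HW]{HW} I.~Heckenberger and J.~Wang,
\emph{Rank 2 Nichols algebras of diagonal type over fields of positive
characteristic}, SIGMA \textbf{11} (2015), 011.

\bibitem[K1]{K1} V.~G.~Kac,
\emph{Simple irreducible graded Lie algebras of finite growth},
Math. USSR-Izv. \textbf{2} (1968), 1271--1311.

\bibitem[K2]{K2} V.~G.~Kac,
\emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[WK]{WK} B.~Yu.~Weisfeiler and V.~G.~Kac,
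\emph{Exponentials in Lie algebras of characteristic $p$},
Math. USSR-Izv. \textbf{5} (1971), 777--803.

\end{thebibliography}

\end{document}
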